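\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Gb}{\overline{\mathcal{G}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main} (restated)}

\title{Optimal Gaussian Kernel Coresets by Rounding Local Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	The Gaussian kernel density estimate of a finite set $P\subset\R^d$ is the function
	\[
	\Gb_P(x)=\frac{1}{\abs{P}}\sum_{p\in P}e^{-\norm{x-p}^2}.
	\]
	Tai's theorem says that, in constant dimension, one can find in polynomial time a subset of $O(1/\eps)$ points whose estimate is within $\eps$ of $\Gb_P$ everywhere.
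	We give a self-contained proof that uses only a Taylor expansion and the linear algebra argument of Beck and Fiala.
	It needs no Banaszczyk's Theorem, no probability, no net of queries and no halving.
	The algorithm is deterministic: for any prescribed $m$ it returns exactly $m$ points, with error at most $2\cdot 72^d/m$.
	The same argument also gives coresets of size $O(1/\eps)$ for the Laplace kernel in constant dimension.
\end{abstract}

\section{Introduction}

A kernel density estimate (KDE) turns a finite data set into a continuous function by placing a bump at each data point and averaging \cite{silverman}.
With the Gaussian bump, the KDE of $P\subset\R^d$ at a \emph{query} $x$ is $\Gb_P(x)=\frac{1}{\abs{P}}\sum_{p\in P}e^{-\norm{x-p}^2}$.
The cost of storing or evaluating this sum grows with $\abs{P}$, so it is useful to have a few data points that can stand in for all of them.
This leads to the following problem.
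\begin{flushleft}
	\emph{For a finite $P\subset\R^d$ and $0<\eps<1$, find a subset $Q\subset P$, with as few points as possible, for which
	\[
	\sup_{x\in\R^d}\abs{\Gb_P(x)-\Gb_Q(x)}\leq\eps.
	\]}
\end{flushleft}
Such a subset is an \emph{$\eps$-coreset}.
Its points carry equal weights, and neither the data nor the queries are confined to a bounded region.

\subsection{Known results}

Table \ref{tbl:compare} lists the bounds most relevant here.

\begin{table}[!h]
	\centering
	\begin{tabular}{|r|c|c|l|}
		\hline
		Paper & Coreset size & $d$ & Main tool \\
		\hline
		Joshi et al.\ \cite{joshi} & $O(1/\eps)$ & $1$ & sorting \\
		Lopez-Paz et al.\ \cite{lopez} & $O(1/\eps^2)$ & any & sampling \\
		Phillips \cite{phillips} & $O((\eps^{-2}\log\frac1\eps)^{\frac{d}{d+2}})$ & constant & matchings \\
		Phillips and Tai \cite{pt18} & $O(\frac1\eps\log^d\frac1\eps)$ & constant & box discrepancy \\
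		Phillips and Tai \cite{pt20} & $O(\frac1\eps\sqrt{d\log\frac1\eps})$ & any & Banaszczyk \\
		Tai \cite{tai} & $O(1/\eps)$ & constant & Banaszczyk \\
		\hline
		Phillips \cite{phillips} & $\Omega(1/\eps)$ & any & separated points \\
		\hline
		\textbf{This paper} & $O(1/\eps)$ & constant & linear algebra \\
		\hline
	\end{tabular}
	\caption{Sizes of $\eps$-coresets for the Gaussian kernel.}
	\label{tbl:compare}
\end{table}

Random sampling gives size $O(1/\eps^2)$ in every dimension \cite{lopez}.
The smaller bounds for $d>1$ come from discrepancy theory: one colors the points with $\pm1$ so that the signed sum of the kernels is small, discards a color class, and repeats.
Phillips \cite{phillips} obtained the coloring from a geometric matching, and also showed that $\Omega(1/\eps)$ points can be necessary.
Phillips and Tai first wrote the Gaussian as an average of boxes \cite{pt18}.
They then came within a factor $\sqrt{\log(1/\eps)}$ of the lower bound \cite{pt20}, by combining the algorithmic form \cite{gsw} of Banaszczyk's Theorem \cite{banaszczyk} with a union bound over a net of queries.

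Karnin and Liberty \cite{kl} proved that $O(\sqrt d/\eps)$ points suffice when both data and queries lie in a ball of constant radius.
They balance all tensor powers of the points at once, using Banaszczyk's Theorem and a bound on the norms of Gaussian tensors, and then sum the Taylor series of the kernel.

Tai \cite{tai} gave the bound $O(1/\eps)$ in constant dimension with no such restriction.
That argument cuts space into cubes and colors each cube by the algorithm of \cite{gsw}.
It analyzes the coloring with Markov's polynomial inequality and an induction over $O(\log^*\abs{P})$ grids, and it finishes with rebalancing and halving.%
\footnote{In the arXiv version that we consulted, the slope inequality behind the induction (the second lemma of its Section 4.1) appears to need correction.
For $d=1$, a signed sum $D$ of kernels and $0\leq x\leq s$, it asserts that $\abs{D(x)-D(s)}\leq(s^2-x^2)\abs{D(x)}+2(s-x)\abs{D(\xi)}$ for some $\xi\in[x,s]$.
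This fails at $x=0$, $s=1/4$ for $D(x)=e^{-(x-1/2)^2}-e^{-(x+1/2)^2}$, which vanishes at $0$ and increases on $[0,1/4]$.
Our proof is independent of all the lemmas of \cite{tai}.}
We know of no other proof in the literature, and recent work on attention coresets \cite{cohen} uses the theorem as a black box.

Bozzai and Rothvoss \cite{br} replaced the union bound of \cite{pt20} by Dudley's chaining inequality.
Among their results is a coreset of size $O(\frac1\eps\sqrt{\log\log\frac1\eps})$ for the Laplace kernel in constant dimension.
A shortening of Tai's argument by the methods of \cite{br} or \cite{kl} would still rest on Banaszczyk's Theorem and on an estimate for the supremum of a random process.

\subsection{Related works}

Both of our ingredients are classical.
The rounding procedure is that of Beck and Fiala \cite{bf}; see Karp et al.\ \cite{karp} for rounding with real matrices of bounded column sums.
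Cohen \cite{cohen} uses a Beck--Fiala argument to build an attention coreset for one fixed query.

The expansion is the one in the Fast Gauss Transform of Greengard and Strain \cite{fgt}, which summarizes the points in each box by their moments.
The idea of controlling moments of all orders and then summing a Taylor series is in \cite{kl}, and the idea of cutting the data into cubes and summing Gaussian tails over the cubes is in \cite{tai}.
What we add is the observation that both factors in this expansion have bounded $\ell_1$-norm, uniformly over $\R^d$.
Once this is seen, Beck--Fiala rounding is enough.

\subsection{Our result}

We prove Tai's theorem with a deterministic algorithm and an explicit constant.

\begin{theorem}\label{thm:main}
	Fix $d$, and let $P\subset\R^d$ have $n$ points.
	For any integer $1\leq m\leq n$, a deterministic algorithm finds, in time polynomial in $n$, a subset $Q\subset P$ of exactly $m$ points with
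	\[
	\sup_{x\in\R^d}\abs{\Gb_P(x)-\Gb_Q(x)}\leq\frac{2\cdot72^d}{m}.
	\]
	In particular, for $0<\eps<1$ it finds a subset of size $O(1/\eps)$ whose error is less than $\eps$.
\end{theorem}

The whole proof consists of Lemma \ref{lem:round} (rounding), Lemma \ref{lem:expand} (expansion), Lemma \ref{lem:time} (running time) and one application of the triangle inequality.
As a by-product, Section \ref{sec:other} gives size $O(1/\eps)$ for the Laplace kernel, a case that \cite{tai} left open.
This removes the factor $\sqrt{\log\log(1/\eps)}$ from the bound of \cite{br}.

\section{Preliminaries}\label{sec:prelim}

Let $\N=\{0,1,2,\dots\}$.
For $\alpha\in\N^d$ and $u\in\R^d$, write $\abs{\alpha}=\sum_j\alpha_j$ and $u^\alpha=\prod_ju_j^{\alpha_j}$, where $0^0=1$.
For a nonempty $Q\subset P$ and a function $f$ on $P$, the error of $Q$ on $f$ is
\[
\Delta_Q(f)=\frac{1}{\abs{P}}\sum_{p\in P}f(p)-\frac{1}{\abs{Q}}\sum_{q\in Q}f(q).
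\]
It is linear in $f$, and $\Gb_P(x)-\Gb_Q(x)$ is the error of $Q$ on $p\mapsto e^{-\norm{x-p}^2}$.

Our one tool is the Beck--Fiala theorem, in a form that also fixes the size of the subset.
Its short proof is in the appendix, along with the proofs of the other lemmas.

\begin{lemma}[after Beck and Fiala \cite{bf}]\label{lem:round}
	Let $\abs{P}=n$ and $A>0$, and let $(f_i)$ be a countable family of real functions on $P$ with $\sum_i\abs{f_i(p)}\leq A$ for every $p\in P$.
	For every integer $1\leq m\leq n$ there is a subset $Q\subset P$ of size $m$ such that $\abs{\Delta_Q(f_i)}\leq 2A/m$ for all $i$.
\end{lemma}

\section{Proof overview}

We describe the case $d=1$.
The general case is a product of $d$ copies of it.

\subparagraph{Separating the query from the data}
The bound in Lemma \ref{lem:round} does not depend on the number of functions.
We cannot apply it to the Gaussians themselves, because there is one for each query and their sum at a point diverges.
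Suppose, however, that
\[
e^{-(x-p)^2}=\sum_ib_i(x)a_i(p),\qquad\sum_i\abs{a_i(p)}\leq A,\qquad\sum_i\abs{b_i(x)}\leq B
\]
for all $x$ and $p$.
Then we can apply the lemma to the functions $a_i$, and the error at any query is at most $2AB/m$.
The query affects only the coefficients $b_i(x)$, so no union bound is taken and no logarithm appears.

\subparagraph{Finding the expansion}
Write $p=g+u$, where $g$ is the nearest integer, and expand the kernel in powers of $u$.
Since $\abs{u}\leq1/2$, these powers have absolute sum at most $2$.
The Taylor coefficients have absolute sum at most $e^{2-(\abs{x-g}-1)^2}$, and the sum of this quantity over all integers $g$ is less than $36$.
So we may take $A=2$ and $B=36$.

\section{Proofs}

\subsection{A useful lemma}\label{sec:useful}

The \emph{cell} of $g\in\Z^d$ is the cube $g+[-\frac12,\frac12)^d$.
The cells partition $\R^d$.
For $g\in\Z^d$ and $\alpha\in\N^d$, define the \emph{local monomial}
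\[
a_{g,\alpha}(p)=
\begin{cases}
	(p-g)^\alpha & \text{if $p$ is in the cell of $g$,}\\
	0 & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:expand}
	There are real coefficients $b_{g,\alpha}(x)$ such that, for all $x,p\in\R^d$,
	\[
	e^{-\norm{x-p}^2}=\sum_{g,\alpha}b_{g,\alpha}(x)\,a_{g,\alpha}(p),\qquad
	\sum_{g,\alpha}\abs{a_{g,\alpha}(p)}\leq2^d,\qquad
	\sum_{g,\alpha}\abs{b_{g,\alpha}(x)}\leq36^d.
	\]
\end{lemma}

\subsection{Full algorithm}\label{sec:full}

Algorithm \ref{alg:main} is the procedure from the proof of Lemma \ref{lem:round}, applied to the local monomials with $A=2^d$.
It never evaluates the kernel or the coefficients $b_{g,\alpha}$.

\begin{algorithm}[!h]
	\caption{Construction of the coreset}
	\label{alg:main}
	{\bf input}: a set $P\subset\R^d$ of $n$ points and an integer $1\leq m\leq n$
	\begin{algorithmic}[1]
		\STATE set $w_p=m/n$ for every $p\in P$
		\WHILE{$F=\{p\in P\mid 0<w_p<1\}$ is nonempty}
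		\STATE let $H$ be the set of pairs $(g,\alpha)$ with $\sum_{p\in F}\abs{a_{g,\alpha}(p)}>2^{d+1}$
		\STATE find $z\neq0$, supported on $F$, with $\sum_pz_p=0$ and $\sum_pz_pa_{g,\alpha}(p)=0$ for all $(g,\alpha)\in H$
		\STATE replace $w$ by $w+tz$, for the largest $t$ that keeps it in $[0,1]^P$
		\ENDWHILE
		\STATE \textbf{return} $Q=\{p\in P\mid w_p=1\}$
	\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
	For fixed $d$, Algorithm \ref{alg:main} takes $O(n^4)$ arithmetic operations, counting integer parts.
	On rational input, its bit complexity is polynomial in the input length.
\end{lemma}

The main theorem now follows.

\begin{restated}
	For fixed $d$, Algorithm \ref{alg:main} returns in polynomial time a subset $Q\subset P$ of size $m$ with $\sup_x\abs{\Gb_P(x)-\Gb_Q(x)}\leq2\cdot72^d/m$.
	For $0<\eps<1$, some $m=O(1/\eps)$ makes the error less than $\eps$.
\end{restated}

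\begin{proof}
	By Lemma \ref{lem:expand}, the local monomials satisfy the hypothesis of Lemma \ref{lem:round} with $A=2^d$.
	Hence $\abs{Q}=m$ and $\abs{\Delta_Q(a_{g,\alpha})}\leq2^{d+1}/m$ for all $g,\alpha$.
	For every $x\in\R^d$, Lemma \ref{lem:expand} then gives
	\[
	\abs{\Gb_P(x)-\Gb_Q(x)}=\Big\lvert\sum_{g,\alpha}b_{g,\alpha}(x)\,\Delta_Q(a_{g,\alpha})\Big\rvert\leq36^d\cdot\frac{2^{d+1}}{m}=\frac{2\cdot72^d}{m}.
	\]
	The running time is bounded by Lemma \ref{lem:time}.
	Finally, take $m=\min\{n,\lfloor2\cdot72^d/\eps\rfloor+1\}$.
	Either $Q=P$ and the error is zero, or the bound above is less than $\eps$.
\end{proof}

\subsection{Other kernels}\label{sec:other}

This subsection is not needed for Theorem \ref{thm:main}.
If we give Lemma \ref{lem:round} the local monomials of all dyadic grids together, we get one subset that serves every bandwidth.

\begin{theorem}\label{thm:scales}
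	Fix $d$.
	For $P\subset\R^d$ of size $n$ and any integer $1\leq m\leq n$, a deterministic polynomial time algorithm finds $Q\subset P$ of size $m$ such that, for all $s>0$ and $x\in\R^d$,
	\[
	\big\lvert\Delta_Q\big(p\mapsto e^{-s^2\norm{x-p}^2}\big)\big\rvert\leq\frac{6\cdot144^d\,(2+\abs{\log_2s})^2}{m}.
	\]
	Consequently, it finds an $\eps$-coreset of size $O(1/\eps)$ for the Laplace kernel $e^{-\norm{x-p}}$.
	The same holds for any fixed kernel $\int e^{-s^2\norm{x-p}^2}\,d\mu(s)$, where $\mu$ is a probability measure on $(0,\infty)$ with $\int(\log s)^2\,d\mu(s)<\infty$.
\end{theorem}

\section{Conclusion and discussion}

In constant dimension, an optimal Gaussian coreset can be found by rounding uniform weights while approximately preserving the moments of the data in each unit cell.
The argument uses only an expansion of the kernel in which both factors have bounded $\ell_1$-norm.
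Positive definiteness, which the approach of \cite{pt20,tai,br} relies on, plays no role.

Our constant is exponential in $d$, as is the one in \cite{tai}.
For large $d$ the bound of \cite{pt20} is therefore usually better, and we make no progress on whether size $O(\sqrt d/\eps)$ is always achievable.

\appendix

\section{Omitted proofs}

\subsection{Proof in Section \ref{sec:prelim}}

\begin{proof}[Proof of Lemma \ref{lem:round}]
	We maintain weights $w\in[0,1]^P$ with $\sum_pw_p=m$, starting from $w_p=m/n$.
	Let $F=\{p\mid0<w_p<1\}$, and call an index $i$ \emph{heavy} if $\sum_{p\in F}\abs{f_i(p)}>2A$.

	Suppose that $F$ is nonempty.
	Then $\abs{F}\geq2$, because the weights sum to an integer.
	Since $\sum_i\sum_{p\in F}\abs{f_i(p)}\leq A\abs{F}$, fewer than $\abs{F}/2$ indices are heavy.
	So the homogeneous system
	\[
	\sum_{p\in F}z_p=0,\qquad\sum_{p\in F}z_pf_i(p)=0\quad\text{for all heavy $i$}
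	\]
	has fewer than $1+\abs{F}/2\leq\abs{F}$ equations, and it has a solution $z\neq0$.
	Set $z_p=0$ outside $F$, and move $w$ in the direction $z$ until one more weight reaches $0$ or $1$.
	This preserves $\sum_pw_p$ and shrinks $F$.
	After at most $n$ rounds $F$ is empty, and $w$ is the indicator vector of a set $Q$ of size $m$.

	Now fix $i$.
	The sum $\sum_pw_pf_i(p)$ does not change while $i$ is heavy.
	Consider the set $F$ at the first moment when $i$ is not heavy.
	From then on only the weights in this set change, each by a net amount less than $1$.
	So the sum changes by at most $\sum_{p\in F}\abs{f_i(p)}\leq2A$ in total.
	Its initial value is $\frac mn\sum_{p\in P}f_i(p)$ and its final value is $\sum_{q\in Q}f_i(q)$.
	Dividing by $m$ gives $\abs{\Delta_Q(f_i)}\leq2A/m$.
\end{proof}

\subsection{Proof in Section \ref{sec:useful}}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
	A point $p$ lies in exactly one cell, so $\sum_{g,\alpha}\abs{a_{g,\alpha}(p)}\leq(\sum_{k\geq0}2^{-k})^d=2^d$.

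	For $y,u\in\R$, multiply out the power series of $e^{2yu}$ and $e^{-u^2}$ to write
	\begin{equation}\label{eq:taylor}
		e^{-(y-u)^2}=e^{-y^2}e^{2yu}e^{-u^2}=\sum_{k\geq0}h_k(y)\,u^k.
	\end{equation}
	The absolute values of the coefficients of those two series sum to $e^{2\abs{y}}$ and $e$, respectively.
	Therefore
	\begin{equation}\label{eq:coeff}
		\sum_{k\geq0}\abs{h_k(y)}\leq e^{-y^2+2\abs{y}+1}=e^{2-(\abs{y}-1)^2}.
	\end{equation}
	For $t\in\R$ and $r\in\N$, at most two integers $g$ satisfy $r\leq\abs{t-g}<r+1$.
	Grouping the integers by $r$ gives
	\begin{equation}\label{eq:cells}
		\sum_{g\in\Z}\sum_{k\geq0}\abs{h_k(t-g)}\leq2e^2\Big(1+\sum_{r\geq1}e^{-(r-1)^2}\Big)<2e^2\cdot2.4<36.
	\end{equation}

	Define $b_{g,\alpha}(x)=\prod_{j=1}^dh_{\alpha_j}(x_j-g_j)$.
	The sum $\sum_{g,\alpha}\abs{b_{g,\alpha}(x)}$ is a product of $d$ sums of the form \eqref{eq:cells}, so it is at most $36^d$.
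	Finally, let $p$ lie in the cell of $g$.
	Multiplying \eqref{eq:taylor} over $j=1,\dots,d$, with $y=x_j-g_j$ and $u=p_j-g_j$, gives $e^{-\norm{x-p}^2}=\sum_\alpha b_{g,\alpha}(x)a_{g,\alpha}(p)$.
	The local monomials of all other cells vanish at $p$.
\end{proof}

\subsection{Proof in Section \ref{sec:full}}

\begin{proof}[Proof of Lemma \ref{lem:time}]
	Since $\abs{a_{g,\alpha}}\leq2^{-\abs{\alpha}}$, a pair $(g,\alpha)$ can be in $H$ only if the cell of $g$ meets $P$ and $\abs{\alpha}<\log_2n$.
	There are at most $n(1+\log_2n)^d$ such pairs, and we examine no others.
	Each of the at most $n$ rounds thus takes $O(n^3)$ operations to find $H$ and to solve, by Gaussian elimination, a system of size at most $n\times n$.

	For rational input, the entries of the system have polynomial bit length and do not involve $w$.
	So we can compute an integer solution $z$ of polynomial bit length.
	The step is $t=-w_p/z_p$ or $t=(1-w_p)/z_p$ for some $p$, so a round multiplies a common denominator of the weights by $\abs{z_p}$.
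	Hence the weights keep polynomial bit length through all $n$ rounds.
\end{proof}

\subsection{Proof in Section \ref{sec:other}}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
	Apply Lemma \ref{lem:round} to the functions
	\[
	p\mapsto(1+\abs{\ell})^{-2}\,a_{g,\alpha}(2^\ell p),\qquad\ell\in\Z,\quad g\in\Z^d,\quad\alpha\in\N^d.
	\]
	Since $\sum_\ell(1+\abs{\ell})^{-2}<3$, we may take $A=3\cdot2^d$.
	The error of the resulting set $Q$ on $p\mapsto a_{g,\alpha}(2^\ell p)$ is at most $6\cdot2^d(1+\abs{\ell})^2/m$ in absolute value.
	An index can be heavy only if $\abs{\ell}<\sqrt n$, $\abs{\alpha}<\log_2n$ and the cell of $g$ meets $2^\ell P$.
	So the running time is polynomial, as in Lemma \ref{lem:time}.

	Given $s>0$, write $s=\lambda2^\ell$ with $\ell\in\Z$ and $\frac12<\lambda\leq1$.
	By \eqref{eq:taylor},
	\[
	e^{-\lambda^2(y-u)^2}=\sum_{k\geq0}\lambda^kh_k(\lambda y)\,u^k.
	\]
	For $t\in\R$ and $r\in\N$, at most four integers $g$ satisfy $r\leq\lambda\abs{t-g}<r+1$.
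	So \eqref{eq:coeff} gives $\sum_{g,k}\lambda^k\abs{h_k(\lambda(t-g))}<72$, just as it gave \eqref{eq:cells}.
	Taking the product over the coordinates, we express
	\[
	e^{-s^2\norm{x-p}^2}=e^{-\lambda^2\norm{2^\ell x-2^\ell p}^2}
	\]
	as a combination of the functions $a_{g,\alpha}(2^\ell p)$, with coefficients that do not depend on $p$ and have absolute sum at most $72^d$.
	Its error is therefore at most $6\cdot144^d(1+\abs{\ell})^2/m$.
	The first claim follows because $\abs{\ell}\leq1+\abs{\log_2s}$.

	Integrating this bound against $\mu$ gives error $O(1/m)$ for the mixture, uniformly in $x$, and hence a coreset of size $O(1/\eps)$.
	The Laplace kernel is such a mixture by the classical identity
	\[
	e^{-r}=\frac{2}{\sqrt\pi}\int_0^\infty e^{-v^2}e^{-r^2/(4v^2)}\,dv\qquad(r\geq0).
	\]
	Here $s=1/(2v)$, and $\int_0^\infty(\log2v)^2e^{-v^2}\,dv$ is finite.
\end{proof}

\end{document}
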